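\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsthm,amssymb,a4wide}

\def\kk{\Bbbk}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\OO{\mathrm{O}}
\def\GL{\mathrm{GL}}
\def\End{\mathrm{End}}
\def\Ind{\mathrm{Ind}}
\def\ad{\mathrm{ad}\,}
\def\HH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\LL{\mathcal{L}}
\def\RR{\mathcal{R}}
\def\Sym{\mathfrak{S}}
\def\Alt{\mathfrak{A}}
\def\g{\mathfrak{g}}
\def\gl{\mathfrak{gl}}
\def\sll{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\uu{\mathfrak{u}}
\def\bs{\mathbf{s}}
\def\la{\lambda}

\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Infinitesimal Hecke algebras and matrix units}
\author{Claude}
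\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The infinitesimal Hecke algebra of a reflection group has an even and an odd part. Marin related this grading to Zariski closures of braid groups and, in Coxeter types ADE, compared the even part with the Lie algebra generated by the commutators of reflections. We give short proofs of these results. The comparison theorem was obtained by a computer-assisted induction on the rank; we deduce it from the matrix units of one $5\times5$ block of the group algebra of $\Alt_5$. We also rectify its statement: in general the commutators generate the derived algebra of the even part, and we determine the missing centre.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper revisits the main theorems of Marin's article \cite{IH4}. Throughout, $\kk$ is a field of characteristic $0$ and $W\subset\GL_n(\C)$ is a finite group generated by its set $\RR$ of reflections of order $2$. We write $\OO$ for the kernel of the determinant on $W$, and $\g'$ for the derived algebra of a Lie algebra $\g$. The Lie algebra $\HH\subset\kk W$ generated by $\RR$ is the infinitesimal Hecke algebra. It was decomposed in \cite{LT} for symmetric groups and in \cite{IH2} in general.

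\begin{defi}
We let $\HH^0$ (resp.\ $\HH^1$) be the span of the iterated brackets of an even (resp.\ odd) number of reflections. We let $\cA_1$ be the span of the $[s,u]$ for $s,u\in\RR$, and $\cA$ the Lie algebra generated by $\cA_1$.
\end{defi}

Clearly $\cA\subset\HH^0=\HH\cap\kk\OO$ and $\HH=\HH^0\oplus\HH^1$. The `tail' algebra of \cite{IH4} is $\HH_{\rm tail}=\kk(h^2)\HH^0\oplus h\,\kk(h^2)\HH^1$. Let $x\mapsto x^*$ be the linear extension of $g\mapsto g^{-1}$. Since $[x,y]^*=-[x^*,y^*]$, the space $\HH^0$ lies in the span $\LL_1(\OO)$ of the $g-g^{-1}$, $g\in\OO$, and $\HH^1$ lies in the span $\LL_1(\OO^\dagger)$ of the $g+g^{-1}$, $g\notin\OO$.

Put $K=\kk((h))$ and $F=\kk((h^2))$. Let $B$ be the braid group of $W$, let $P$ be the pure braid group, and let $\Psi:B\to(KW)^\times$ be one of the morphisms considered in \cite{IH2,IH3,IH4}; for $\kk=\C$ they are provided by monodromy. Our first statement covers Theorems 1.5 and 1.6 of \cite{IH4}.

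\begin{theor}\label{thZar}
View $(KW)^\times$ and $\GL_N(K)$ as algebraic groups over $F$.
\begin{enumerate}
\item The Zariski closure of $\Psi(P)$ is connected. Its Lie algebra, which is also that of the closure of $\Psi(B)$, is $F\HH^0\oplus hF\HH^1=\HH_{\rm tail}\otimes_{\kk(h^2)}F$.
\item For $\rho:W\to\GL_N(\kk)$, the same holds for $\rho\circ\Psi$, with Lie algebra $F\rho(\HH^0)\oplus hF\rho(\HH^1)$.
\item If $\rho$ is selfdual, then $\rho(\HH^0)=\rho(\HH)\cap\rho(\LL_1(\OO))$ and $\rho(\HH^1)=\rho(\HH)\cap\rho(\LL_1(\OO^\dagger))$.
\end{enumerate}
\end{theor}

The weak BMR conjecture, assumed in \cite[Theorem 1.5]{IH4}, serves only to identify $KW$ with the Hecke algebra through $\Psi$.

The hardest theorem of \cite{IH4}, and our main concern, compares $\cA$ with $\HH^0$. Both are direct sums over the irreducible components of $W$, so it suffices to treat irreducible groups.

\begin{theor}\label{thMain}
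Let $W$ be an irreducible Coxeter group of type ADE. Unless $W$ has type $A_2$, $A_3$ or $D_4$, the Lie algebra $\cA$ is semisimple and
$$\cA=(\HH^0)'.$$
In types $A_2$ and $A_3$ we have $\cA=\HH^0$. In type $D_4$, $\cA$ contains $(\HH^0)'$ and has codimension $1$ in $\HH^0$.
\end{theor}

Theorems 1.7 and 9.3 of \cite{IH4} are printed with $\HH^0$ in place of $(\HH^0)'$, and in that form they are false. This can be seen in \cite{IH4} itself: Table 2 there gives $\dim\HH^0=32$ and $391$ in types $D_4$ and $D_5$, whereas \S7.4 and \S9 give $\dim\cA=31$ and $390$. The algebra described in \S\S8--9 of that paper is the derived algebra. The next theorem says exactly when the printed equality holds.

Take $\kk=\R$, and write $\LL(S)=\{x\in S\mid x^*=-x\}$ for a subalgebra $S=S^*$ of $\R\OO$. Except in types $A_1,A_2,A_3,D_4$, we can fix a standard parabolic subgroup $\Sym_5\subset W$ of type $A_4$; in types $A$ and $D$ we take the one that permutes the first five coordinates. Let $M\simeq M_5(\R)$ be the simple factor of $\R\Alt_5$ belonging to the irreducible representation of dimension $5$, and let $I$ be the two-sided ideal of $\R\OO$ generated by $M$.

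\begin{theor}\label{thStruct}
Let $W$ be irreducible of type ADE, other than $A_1,A_2,A_3,D_4$. Let $\mathfrak r$ be the projection of $\cA_1$ to the ideal of $\R\OO$ complementary to $I$. Then
$$\HH^0=\mathfrak r\oplus\LL(I),\qquad \cA=\mathfrak r\oplus\LL(I)'.$$
Each simple factor of $I$ is some $M_m(\R)$ or $M_m(\C)$, and contributes $\so_m$ or $\uu_m$ to $\LL(I)$. So the codimension of $\cA$ in $\HH^0$ is the number of factors of the second kind. Moreover $\mathfrak r\simeq\so_n$ in type $A_n$, and $\mathfrak r\simeq\so_n\oplus\so_{n-1}$ in type $D_n$.
\end{theor}

The explicit decomposition in type $A$ \cite[Theorem 8.1]{IH4} follows at once (Corollary \ref{corA}).

The proof in \cite[\S\S7--9]{IH4}, which is the only one we know of, goes by induction on the rank, one irreducible representation at a time. It relies on the decomposition of $\HH$ and the recognition lemmas of \cite{IH2}, on dimension estimates, on the character tables of the exceptional groups, and on machine computations. We use none of these. We first check that $\cA$ contains $\LL(M)=\so_5$. A calculation with the matrix units of $M$, the same for all $W$, then gives $\LL(I)'\subset\cA$. Finally, modulo $I$, the commutators $[s,u]$ already span $\HH^0$.

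Recovering an associative product from brackets by means of matrix units is a classical idea. It occurs in Herstein's Lie theory of rings \cite{HER}, in the theory of root-graded Lie algebras \cite{BM}, and in \cite{BZ,BAR}. For a single irreducible unitary representation, a related passage from one block to the whole algebra is \cite[Lemma 2]{HLM}. The point here is that one block of $\R\Alt_5$ controls all the representations containing it simultaneously, whatever the multiplicities. Lemmas \ref{lemGen} and \ref{lemExt} are variants of observations in \cite[\S7]{IH4} and \cite[\S2]{IH2}, and the leading-term argument of \S\ref{secZar} comes from \cite[\S5]{IH4}. We reprove all of these.

\section{Zariski closures}\label{secZar}

The morphism $\Psi$ comes from a morphism $B\to W\ltimes\exp\widehat{\mathcal T}$, where $\widehat{\mathcal T}$ is the completed holonomy Lie algebra, by sending each generator $t_r$ to $hr$. We only need the following defining property. If $\bs\in B$ is a braided reflection above $s\in\RR$, then
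$$\Psi(\bs)=e^{y}\,s\,e^{hs}\,e^{-y}$$
for some formal Lie series $y$ in the $hr$, $r\in\RR$. We also use two standard facts. The group $P$ is generated by the elements $\bs^2$ \cite[\S2]{BMR}. In characteristic $0$, the closed subgroup generated by a family of closed connected subgroups is connected, and its Lie algebra is generated by theirs \cite[ch.~II, \S14, th\'eor\`eme 14]{CHEV}.

\begin{proof}[Proof of Theorem \ref{thZar}]
Put $\mathfrak L=F\HH^0\oplus hF\HH^1$ and $x_\bs=e^yse^{-y}$. Then $x_\bs^2=1$ and $x_\bs\equiv s \bmod h$. Also $hx_\bs=e^{\ad y}(hs)$ is a Lie series in the $hr$, so it lies in $\mathfrak L$. The conic
$$T_\bs=\{a+b\,hx_\bs\mid a^2-h^2b^2=1\}$$
is a connected one-dimensional $F$-subgroup of $(KW)^\times$, with Lie algebra $Fhx_\bs$. It contains
$$\Psi(\bs^2)=\exp(2hx_\bs)=\cosh(2h)+\frac{\sinh(2h)}{h}\,hx_\bs.$$
This element has infinite order, so it generates a dense subgroup of $T_\bs$. The closure of $\Psi(P)$ is therefore connected, and its Lie algebra $\g$ is generated by the $hx_\bs$. In particular $\g\subset\mathfrak L$.

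Choose a basis $b_1,\dots,b_d$ of $\HH$ made of iterated brackets of reflections. Replacing each $s$ in $b_i$ by some $hx_\bs$ gives an element $h^{r_i}\tilde b_i$ of $\g$ with $\tilde b_i\equiv b_i\bmod h$. These elements are linearly independent, so $\dim_F\g\geq d=\dim_F\mathfrak L$. As $P$ has finite index in $B$, this proves (i). Applying the morphism of $F$-groups induced by $\rho$ gives (ii).

If $\rho$ preserves a nondegenerate bilinear form, the adjoint of $\rho(x)$ is $\rho(x^*)$. Hence $\rho(\LL_1(\OO))\cap\rho(\LL_1(\OO^\dagger))=0$. These two spaces contain $\rho(\HH^0)$ and $\rho(\HH^1)$ respectively, and (iii) follows.
\end{proof}

\section{Rotation algebras: general facts}

From now on $W$ is an irreducible Coxeter group of type ADE. We assume that its rank is at least $2$, since $\HH^0=0$ in type $A_1$. As $\cA$ and $\HH^0$ are defined over $\Q$, we may and do take $\kk=\R$.

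\subsection{Preliminaries on Coxeter groups}

We use the following textbook facts \cite{BOU,GP}. Any $k$ reflections lie in a conjugate of a standard parabolic subgroup of rank at most $k$. All representations of $W$ are realizable over $\R$, so every element of $W$ is conjugate to its inverse. The irreducible representations in types $A$ and $D$ are labelled as usual by partitions and by unordered pairs of partitions.

By Clifford theory, irreducible representations of $W$ restrict to $\OO$ without multiplicities. So $\OO$ has no irreducible representation of quaternionic type. Each simple factor of $\R\OO$ is thus $M_m(\R)$ or $M_m(\C)$, with $*$ acting as the conjugate transpose in a suitable basis.

We give $\R W$ the scalar product for which $W$ is orthonormal. The adjoint of left or right multiplication by $x$ is then multiplication by $x^*$ on the same side. In particular $\ad s$ is selfadjoint for $s\in\RR$. Also, the scalar product on $\LL(\R\OO)$ is invariant, so all Lie subalgebras of $\LL(\R\OO)$ are reductive.

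\subsection{Basic facts}

Let $\Sigma$ be the set of products $su$ of two non-commuting reflections. These elements have order $3$, and $\cA_1$ is spanned by the $g-g^{-1}$ for $g\in\Sigma$. Both $\cA_1$ and $\cA$ are stable under conjugation by $W$.

\begin{lemma}\label{lemGen}\leavevmode
\begin{enumerate}
\item The subgroups $\langle g\rangle$, $g\in\Sigma$, generate $\OO$ and are conjugate in $\OO$.
\item The group generated by $\exp\cA$ contains $\OO$. Hence every subspace of $\R W$ stable under $\ad\cA$ is stable under conjugation by $\OO$.
\item $\dim\cA/\cA'\leq1$, and $\cA=\cA'$ if $W$ has a parabolic subgroup $\Sym_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\OO$ is generated by the products of two simple reflections. As the Coxeter graph is connected, the products of two adjacent ones suffice. Each $\langle su\rangle$ is conjugate to the subgroup given in this way by an edge of the graph, and two adjacent edges give subgroups that are conjugate in the $\Sym_4$ they span. So all the $\langle su\rangle$ are conjugate in $W$. They are conjugate in $\OO$ because $s$ normalizes $\langle su\rangle$. This proves (i).

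If $g^3=1$, a comparison of eigenvalues gives $g=\exp\big(\frac{2\pi}{3\sqrt3}(g-g^{-1})\big)$, whence (ii).

By (ii), $\OO$ acts trivially on $\cA/\cA'$. By (i), the generators $g-g^{-1}$ then all have the same image there, up to sign. This image is zero if $g$ is conjugate to $g^{-1}$ in $\OO$, which is the case for a $3$-cycle in $\Alt_5$.
\end{proof}

\begin{lemma}\label{lemExt}
Let $V$ be an irreducible real representation of $W$, of dimension at least $2$, on which every $s\in\RR$ acts by a reflection $s_V$. Let $\delta$ be the action of $\gl(V)$ on the exterior algebra $\Lambda V$ by derivations.
\begin{enumerate}
\item On $\Lambda V$, the element $s-1$ acts as $\delta(s_V-1)$, and every $x\in\HH'$ acts as $\delta(x_V)$.
\item $\cA_1$ maps onto $\so(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $s-1$ and $\delta(s_V-1)$ multiply a nonzero wedge product of eigenvectors of $s_V$ by $-2$ if the eigenvalue $-1$ occurs in it, and by $0$ otherwise. Taking brackets gives (i). The image of $\cA_1$ is a nonzero $W$-submodule of $\so(V)\simeq\Lambda^2V$. This module is irreducible by Steinberg's theorem \cite[ch.~V, \S2, exercice 3]{BOU}, whence (ii).
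\end{proof}

\subsection{Small rank}\label{ssSmall}

In $\Alt_3$ and $\Alt_4$, every element of order greater than $2$ lies in $\Sigma$. So $\cA=\HH^0=\LL(\R\OO)$ in types $A_2$ and $A_3$, as claimed in Theorem \ref{thMain}.

For $\Sym_4$ we have $\R\Alt_4=\R\oplus\C\oplus M_3(\R)$, hence $\cA=\uu_1\oplus\so_3$. The summand $\uu_1$ is spanned by the difference $z$ of the two class sums of $3$-cycles. This element acts by $0$ on the trivial and the $3$-dimensional representations of $\Alt_4$, and transpositions conjugate it to $-z$.

\begin{lemma}\label{lemM}
If $W$ has a parabolic subgroup $\Sym_5$, then $\LL(M)\subset\cA$.
\end{lemma}

\begin{proof}
The irreducible representations of $\Alt_5$ of dimensions $1,3,3,4$ restrict to $\Alt_4$ as $1$, $3$, $3$ and $1+3$. So $z\in M$, and $\g=\cA\cap M$ is an $\Sym_5$-stable Lie subalgebra of $\LL(M)=\so_5$ containing $z$.

On the classes $1^5,\,21^3,\,2^21,\,31^2,\,32,\,41,\,5$, the character of $[3,2]$ is $(5,1,1,-1,1,-1,0)$. That of its exterior square is therefore $(10,-2,-2,1,1,0,0)$, so as an $\Sym_5$-module
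$$\so_5\simeq[3,1,1]\oplus[2,1,1,1].$$
The sign character of $\Sym_4$ does not occur in $[3,1,1]$, so $\g$ contains $[2,1,1,1]$. Suppose that $\g=[2,1,1,1]$. Then $\Lambda^2\g\simeq[3,1,1]$, and the bracket $\Lambda^2\g\to\g$ vanishes by Schur's lemma. But the compact Lie algebra $\so_5$ has rank $2$, so it has no abelian subalgebra of dimension $4$. Hence $\g=\so_5$.
\end{proof}

\section{Rotation algebras: the ideal $I$}

\subsection{The derived algebra}

The following proposition is the heart of the proof.

\begin{prop}\label{propKey}
If $W$ has a parabolic subgroup $\Sym_5$, then $\LL(I)'\subset\cA$.
\end{prop}

\begin{proof}
Let $e_{ij}$, for $1\leq i,j\leq5$, be matrix units of $M$ with $e_{ij}^*=e_{ji}$. Put $e_i=e_{ii}$ and $e_0=1-e_1-\dots-e_5$. Then $R=\R\OO$ is the orthogonal direct sum of the $e_iRe_j$, $0\leq i,j\leq5$. For $i\neq j$ we set $X_{ij}=e_i\cA e_j$. Note that $X_{ij}^*=X_{ji}$.

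\smallskip
\emph{Step 1: $\cA$ splits into blocks.} By Lemma \ref{lemM}, $\cA$ is stable under conjugation by the elements $\exp(\pi(e_{ij}-e_{ji}))=1-2e_i-2e_j$, for $1\leq i<j\leq5$. They generate the group of all $\sum_{i=0}^5\eta_ie_i$ with $\eta_i=\pm1$, $\eta_0=1$ and $\eta_1\cdots\eta_5=1$. This group acts on $e_iRe_j$ through the character $\eta_i\eta_j$, and the fifteen characters $\eta_i\eta_j$ with $0\leq i<j\leq5$ are distinct and nontrivial. So for $a\in\cA$, the elements $\sum_ie_iae_i$ and $e_iae_j+e_jae_i$ lie in $\cA$. Since $e_jae_i=-(e_iae_j)^*$, we get
\begin{equation}\label{eqX}
X_{ij}=\{x\in e_iRe_j\mid x-x^*\in\cA\}\qquad(i\neq j).
\end{equation}
In particular $e_{ij}\in X_{ij}$ when $i,j\neq0$. If $i,j,k$ are distinct, $x\in X_{ij}$ and $y\in X_{jk}$, then $[x-x^*,y-y^*]=xy-(xy)^*$. Therefore
\begin{equation}\label{eqProd}
X_{ij}X_{jk}\subset X_{ik}\qquad(i,j,k\text{ distinct}).
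\end{equation}

\smallskip
\emph{Step 2: the associative algebra $C$ generated by the $X_{ij}$ satisfies $e_iCe_j=X_{ij}$ for $i\neq j$.} (We do not adjoin a unit to $C$.) We first show that $X_{ij}X_{ji}X_{ij}\subset X_{ij}$. Applying $*$ if necessary, we may assume $j\neq0$. Choose $k\notin\{0,i,j\}$. For $x,x'\in X_{ij}$ and $y\in X_{ji}$, four applications of \eqref{eqProd} give
$$xyx'=\big(x\,(y\,(x'e_{jk}))\big)\,e_{kj}\in X_{ij}.$$
Now $e_iCe_j$ is the sum of the products $X_{i_0i_1}X_{i_1i_2}\cdots X_{i_{r-1}i_r}$ with $i_0=i$ and $i_r=j$. Suppose $r\geq2$. If $i_{t-1}\neq i_{t+1}$ for some $t$, we shorten the product by \eqref{eqProd}. Otherwise the indices alternate between $i$ and $j$, and we shorten it by the inclusion just proved. The claim follows.

\smallskip
\emph{Step 3: $C=I$.} We have $M\subset C$. Each $X_{ij}$ has a nonzero index, so it lies in $MX_{ij}$ or in $X_{ij}M$. Hence $C=CMC\subset I$.

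Next, $C$ is stable under $\ad a$ for $a\in\cA$. Indeed, the element $a_0=\sum_ie_iae_i$ of $\cA$ commutes with the $e_i$, so $[a_0,X_{ij}]\subset X_{ij}$; and $a-a_0$ lies in $C$. By Lemma \ref{lemGen}(ii), $\OO$ normalizes $C$. So for $g\in\Alt_5$,
$$gC=gCMC=C\,(gM)\,C=CMC=C.$$
The $g\in\OO$ such that $gC=C$ thus form a normal subgroup containing $\Alt_5$. By Lemma \ref{lemGen}(i) this subgroup is $\OO$. Since $C^*=C$, we conclude that $C$ is a two-sided ideal of $R$, and $C=I$.

\smallskip
\emph{Step 4: conclusion.} Let $\mathfrak o$ be the span of the $x-x^*$ for $x\in e_iIe_j$ and $i\neq j$. By \eqref{eqX} and Steps 2 and 3, $\cA$ contains $\mathfrak o$, hence the Lie algebra $\mathfrak n$ generated by $\mathfrak o$. The orthogonal $\mathfrak d$ of $\mathfrak o$ in $\LL(I)$ consists of the elements that commute with all the $e_i$. So $[\mathfrak d,\mathfrak o]\subset\mathfrak o$, and $\mathfrak n$ is an ideal of $\LL(I)$. Its orthogonal $\mathfrak n^\perp\subset\mathfrak d$ commutes with $\mathfrak n$ and with the $e_i$, hence with every $x=e_i(x-x^*)$ in $X_{ij}$. It is therefore central in $C=I$, and $\LL(I)'\subset\mathfrak n\subset\cA$.
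\end{proof}

\subsection{The centre}

Unlike $\cA$, the even part also contains the centre of $\LL(I)$.

\begin{lemma}\label{lemCentre}
Let $S\simeq M_m(\C)$ be a simple factor of $\R\OO$ such that $\LL(S)'\subset\HH^0$. If $g+g^{-1}$ is not scalar in $S$ for some $g=su\in\Sigma$, then $\LL(S)\subset\HH^0$.
\end{lemma}

\begin{proof}
Let $\zeta=\sqrt{-1}\cdot1_S$, so that $\LL(S)=\su_m\oplus\R\zeta$ is an orthogonal sum. For $r\in\RR$, the element $\zeta+r\zeta r$ is skew and central in $\R W$. It vanishes, because every element of $W$ is conjugate to its inverse. Thus $\zeta$ anticommutes with the reflections, and $1_S=-\zeta^2$ is central in $\R W$. For $x\in\su_m$, the element $[s,[u,x]]$ therefore lies in $\HH^0\cap S$, and
$$\langle[s,[u,x]],\zeta\rangle=\langle x,[u,[s,\zeta]]\rangle=2\langle x,(g+g^{-1})\zeta\rangle.$$
Since $(g+g^{-1})\zeta$ lies in $\LL(S)$ but not in $\R\zeta$, this is nonzero for some $x$. Hence $\zeta\in\HH^0$.
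\end{proof}

\begin{cor}\label{corI}
If $W$ has a parabolic subgroup $\Sym_5$, then $\LL(I)\subset\HH^0$.
\end{cor}

\begin{proof}
Every simple $I$-module contains the $5$-dimensional representation of $\Alt_5$. On the latter, $g+g^{-1}$ has the two eigenvalues $2$ and $-1$ when $g$ is a $3$-cycle. So Proposition \ref{propKey} and Lemma \ref{lemCentre} handle the factors $M_m(\C)$ of $I$. For the factors $M_m(\R)$ we have $m\geq5$, so $\so_m$ is perfect and Proposition \ref{propKey} suffices.
\end{proof}

\section{Rotation algebras: structure theorem in types $A$, $D$, $E$}

Until \S\ref{ssD4} we assume that $W$ has a parabolic subgroup $\Sym_5$. The ideal $I$ is normalized by $\OO$ and by $\Sym_5$, hence by $W$. So its unit $1_I$ is central in $\R W$. The ideal $J=\R W1_I$ of $\R W$ is generated by $M$, and $J\cap\R\OO=I$. An element of $\R W$ lies in $J$ if and only if it acts by $0$ on every irreducible representation killed by $M$. These are the representations whose restriction to $\Sym_5$ contains neither $[3,2]$ nor $[2,2,1]$, that is, contains only hooks.

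\begin{prop}\label{propQuot}
We have $\HH^0\subset\cA_1+J$.
\end{prop}

We prove this in the next two subsections.

\subsection{Types $A$ and $D$}\label{ssAD}

Let $V_{n-1}$ be the reflection representation of $\Sym_n$, where $n\geq5$. By the branching rule, the irreducible representations of $\Sym_n$ killed by $M$ are the hooks $[n-k,1^k]=\Lambda^kV_{n-1}$.

Now let $W$ have type $D_n$. It acts on $V_n=\R^n$, and on $V_{n-1}$ through its quotient $\Sym_n$. The representation $\{\la,\mu\}$ of $W$ is irreducible unless $\la=\mu$. In that case $n\geq6$, and its two constituents are exchanged by the sign change of the last coordinate, which commutes with $M$. So it suffices to find the $\{\la,\mu\}$ killed by $M$, that is, those whose restriction $\Ind(\la\boxtimes\mu)$ to $\Sym_n$ contains only hooks.

If $\la$ or $\mu$ is empty, we obtain the $\Lambda^kV_{n-1}$. Suppose that neither is empty. The restriction contains the partitions $\la+\mu$ and $\la\cup\mu$, obtained by adding and by merging the rows. If both are hooks, then one of $\la,\mu$ is a row and one of them is a column. If these are the same partition, it is $[1]$; the other one is then a hook to which the box $(2,2)$ cannot be added, so it is a row or a column. In all cases $\{\la,\mu\}=\{[n-k],[1^k]\}=\Lambda^kV_n$. Conversely, the restriction of $\Lambda^kV_n$ to $\Sym_n$ contains only hooks.

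By Lemma \ref{lemExt}(i), $\HH^0\cap J$ is thus the kernel of
$$\HH^0\to\so(V_{n-1})\ \text{ in type }A_{n-1},\qquad \HH^0\to\so(V_n)\oplus\so(V_{n-1})\ \text{ in type }D_n.$$
By Lemma \ref{lemExt}(ii), $\cA_1$ maps onto each summand. In type $D_n$ it maps onto their sum, as they are non-isomorphic irreducible $W$-modules. This proves Proposition \ref{propQuot} in these types, and identifies $\mathfrak r$.

\subsection{Exceptional types}

We claim that $[s,[u,v]]\in\R\RR+J$ for all $s,u,v\in\RR$. By induction on the length of brackets this gives $\HH^1\subset\R\RR+J$, and then $\HH^0=[\R\RR,\HH^1]\subset\cA_1+J$.

The three reflections lie in a parabolic subgroup of rank at most $3$. If the bracket is nonzero, they lie in a single component of it, hence in a parabolic subgroup of type $A_3$. In type $E$ these subgroups are all conjugate. Indeed, any two subgraphs of type $A_3$ are linked by a chain of such subgraphs in which consecutive ones lie in a common $A_4$, where they are conjugate. We may therefore assume $s,u,v\in\Sym_4\subset\Sym_5$.

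Let $V$ be the reflection representation of $\Sym_4$. As $r$ runs over the six transpositions, the $r_V-1$ form a basis of the symmetric endomorphisms of $V$. Since $[s,[u,v]]_V$ is symmetric, it equals $\sum c_r(r_V-1)$ for some real $c_r$, and taking traces gives $\sum c_r=0$. By Lemma \ref{lemExt}(i), the element
$$[s,[u,v]]-\sum c_rr$$
of $\R\Sym_4$ acts by $0$ on every hook $\Lambda^kV$. Hooks of $\Sym_5$ restrict to sums of hooks of $\Sym_4$, so this element lies in $J$. The claim, and Proposition \ref{propQuot}, are proved.

\subsection{Proof of the theorems}

The elements of $\HH^0$ and $\cA_1$ are skew and lie in $\R\OO$. So Corollary \ref{corI} and Proposition \ref{propQuot} give
$$\HH^0=\cA_1+\LL(I)=\mathfrak r\oplus\LL(I).$$
We have $\LL(I)=\LL(I)'\oplus\mathfrak z$, where $\mathfrak z$ is central in $\R\OO$ and has one dimension for each factor $M_m(\C)$ of $I$. By Proposition \ref{propKey}, $\HH^0=\cA+\mathfrak z$. Hence $(\HH^0)'=\cA'$, which equals $\cA$ by Lemma \ref{lemGen}(iii). Being reductive and perfect, $\cA$ is semisimple. Its projection $\mathfrak r$ is perfect too, so $\cA=(\HH^0)'=\mathfrak r\oplus\LL(I)'$. This proves Theorem \ref{thStruct}, and Theorem \ref{thMain} outside type $D_4$. \qed

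\medskip
For a partition $\la$, write $\la'$ for its transpose and $V_\la$ for the corresponding representation. If $\la=\la'$, write $V_\la^\pm$ for the two constituents of its restriction to the alternating group.

\begin{cor}\label{corA}
For $W=\Sym_n$ with $n\geq5$,
$$\cA\otimes\C\simeq\so_{n-1}(\C)\oplus\bigoplus_{\{\la,\la'\},\ \la\neq\la'}\so(V_\la)\ \oplus\bigoplus_{\substack{\la=\la'\\ V_\la^\pm\ \mathrm{real}}}\big(\so(V_\la^+)\oplus\so(V_\la^-)\big)\ \oplus\bigoplus_{\substack{\la=\la'\\ V_\la^\pm\ \mathrm{not\ real}}}\sll(V_\la^+),$$
where $\la$ runs over the partitions of $n$ that are not hooks. One obtains $\HH^0\otimes\C$ by replacing each $\sll$ with $\gl$.
\end{cor}

\begin{proof}
By \S\ref{ssAD}, the simple factors of $I$ are those arising from the non-hook partitions. Now apply Theorem \ref{thStruct}.
\end{proof}

For instance, $\cA$ has codimension $2$ in $\HH^0$ for $\Sym_8$, because of the partitions $[3,3,2]$ and $[4,2,1,1]$.

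\subsection{Type $D_4$}\label{ssD4}

This case is left out of \cite[Theorem 9.3]{IH4}, and can be done by hand. The irreducible representations of $W$ are:
\begin{itemize}
\item the five $\Lambda^kV_4$;
\item the reflection representations $U_1,U_2,U_3$ of the three quotients $\Sym_4$ of $W$, and their twists by the sign;
\item one representation of dimension $2$, and $\{[2,1],[1]\}$, of dimension $8$.
\end{itemize}
The last two split over $\OO$ into complex conjugate halves. Let $Y$ be a half of $\{[2,1],[1]\}$. The latter restricts to $\Sym_4$ as $[3,1]+[2,2]+[2,1,1]$, so under $\Alt_4$ we have $Y=\C^3\oplus\C$, with a non-real character on the line. By Lemma \ref{lemExt}(i), $\HH^0$ embeds in
$$\mathfrak m=\so(V_4)\oplus\so(U_1)\oplus\so(U_2)\oplus\so(U_3)\oplus\uu_1\oplus\uu(Y),$$
which has dimension $32$. By Lemma \ref{lemExt}(ii), $\cA$ maps onto each of the first four summands. It maps onto $\uu_1$ because the elements of $\Sigma$ act nontrivially in dimension $2$.

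The image of $\cA$ in $\uu(Y)$ is irreducible by Lemma \ref{lemGen}(ii), and it contains the block-diagonal $\so_3\oplus\R z$ of \S\ref{ssSmall}. The operator $\ad z$ kills the diagonal blocks, and acts on the off-diagonal block $\C^3$ of $\uu(Y)$ by a nonzero imaginary scalar. So the image meets this block in a nonzero complex subspace stable under $\so_3$. It therefore contains the whole block, which generates $\su(Y)$.

Thus the semisimple algebra $\cA'$ maps onto each of the six simple ideals of $\mathfrak m'$. These are pairwise non-isomorphic as $\OO$-modules: apart from $\su(Y)$, they are the five constituents of $\Lambda^2V_4$ and the $\Lambda^2U_i$. By Lemma \ref{lemGen}(ii) they are pairwise non-isomorphic as $\cA$-modules, so the six projections have distinct kernels. Hence $\cA'=\mathfrak m'$, of dimension $30$, and $\dim\cA=31$ by Lemma \ref{lemGen}(iii). Finally, Lemma \ref{lemCentre} applies to $S=\End_\C(Y)$ and gives $\uu(Y)\subset\HH^0$. So $\HH^0=\mathfrak m$, which completes the proof of Theorem \ref{thMain}. \qed

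\end{document}
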